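\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{obs}[thm]{Observation}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmk*}{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\M}{\mathbf M}
\newcommand{\N}{\mathbf N}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\LMod}{\mathbf{LMod}}
\newcommand{\RMod}{\mathbf{RMod}}
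\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ho}{ho}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tr}{tr}
\newcommand{\pend}{\unskip\nobreak\hfill$\triangleleft$}

\title{Separability without additivity,\\ and the Auslander--Goldman theorem for ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in an arbitrary monoidal $\infty$-category, every separable algebra of the homotopy category lifts to an $\E_1$-algebra, and that its modules and the morphisms out of it lift as well. This removes both hypotheses, additivity and symmetry, from a theorem of Ramzi. The proof uses no obstruction theory.

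We then settle Ramzi's two questions on Auslander--Goldman theory. Over any commutative ring spectrum, every separable algebra has a separable center and is Azumaya over it, with no finiteness assumption. In general stable symmetric monoidal $\infty$-categories both statements fail, already for dualizable algebras in characteristic zero.
\end{abstract}

\tableofcontents
\setcounter{secnumdepth}{0}
\section{Introduction}
\subsection{Overview}
\subsubsection*{Separable algebras and homotopy categories}
An algebra is separable if its multiplication has a section as a map of bimodules. Balmer \cite{Bal} discovered that modules over such an algebra behave well even in a triangulated category. Ramzi \cite{Ram} accounted for this with a rigidity theorem: if $\C$ is an \emph{additive symmetric} monoidal $\infty$-category, then separable algebras in $\ho(\C)$ lift to $\C$, along with their modules and morphisms. For modules in the stable case, see also \cite{DS}.

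Additivity enters that proof twice. It allows one to split homotopy idempotents, and it gives access to the deformation theory of the Postnikov tower of $\C$. Whether it is needed is left open in \cite[\S2]{Ram}. There is reason to think that it might be. Separable algebras are a categorified form of idempotents \cite{GJF}, and homotopy idempotents of spaces do not always lift to coherent ones \cite{FH}. We show that nevertheless no hypothesis on $\C$ is required.

\subsubsection*{Auslander--Goldman theory}
Over an ordinary commutative ring, the center of a separable algebra is separable, and the algebra is Azumaya over its center \cite{AG}. In \cite[\S6]{Ram}, Ramzi asks whether this persists in higher algebra:
\begin{enumerate}
\item[(Q1)] Is the center of a separable algebra separable?
\item[(Q2)] Is a dualizable separable algebra with center $\one$ Azumaya?
\end{enumerate}
He answers (Q1) positively for almost perfect algebras over connective ring spectra, and $K(n)$-locally at odd primes. He answers (Q2) positively over a commutative ring spectrum $R$ which is connective, or has $R\otimes\mathbb F_p=0$ for all $p$, or is even $2$-periodic with $\pi_0R$ regular noetherian and containing $1/2$. The connective results extend to Deligne--Mumford stacks. These proofs go through residue fields, and already $R=\mathbb F_p^{tC_p}$ is left open. We know of no later progress on either question.

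We replace residue fields by linear relations among the permutations of a tensor power. Such relations exist for perfect modules over every ring spectrum. In their absence, both questions can have a negative answer.

\subsection{Main results}
Our first result is the first main theorem of \cite{Ram}, with no assumption left on $\C$.

\begin{thmx}[Propositions \ref{prop:modules} and \ref{prop:maps}, Theorem \ref{thm:lift}]\label{A}
Let $\C$ be any monoidal $\infty$-category and $A$ a separable algebra in $\ho(\C)$.
\begin{enumerate}
\item The moduli space of lifts $\Alg(\C)^\simeq\times_{\Alg(\ho(\C))^\simeq}\{A\}$ is non-empty and simply connected, and every lift $\tilde A$ is separable in $\C$.
\item For every $\infty$-category $\M$ left-tensored over $\C$, the functor $\ho(\LMod_{\tilde A}(\M))\to\LMod_A(\ho(\M))$ is an equivalence.
\item For every $R\in\Alg(\C)$, the map $\pi_0\map_{\Alg(\C)}(\tilde A,R)\to\hom_{\Alg(\ho(\C))}(A,hR)$ is bijective.
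\end{enumerate}
\end{thmx}

\begin{rmk*}
The moduli space need not be contractible, even for $\C$ stable \cite[\S2.2]{Ram}. Taking for $\C$ the endomorphisms of an object in an $(\infty,2)$-category, we find that every separable monad in the homotopy $2$-category lifts to a coherent monad.\pend
\end{rmk*}

The commutative theorem of \cite{Ram} extends in the same way, and only needs a braiding.

\begin{thmx}[Proposition \ref{prop:discrete}, Theorem \ref{thm:comm}]\label{B}
Let $\C$ be any $\E_k$-monoidal $\infty$-category, $2\le k\le\infty$. For $1\le d\le k$, every commutative separable algebra in $\ho(\C)$ has a contractible space of lifts to an $\E_d$-algebra in $\C$. If $A\in\Alg(\C)$ is separable and $R\in\Alg(\C)$ is homotopy commutative, then $\map_{\Alg(\C)}(A,R)$ is discrete.
\end{thmx}

We next turn to (Q1) and (Q2).

\begin{thmx}[Theorem \ref{thm:AG}]\label{C}
Let $R$ be any commutative ring spectrum and $A$ any separable $R$-algebra. Then $Z(A)$ is separable over $R$, and $A$ is Azumaya over $Z(A)$. In particular, a central separable $R$-algebra is automatically a perfect $R$-module.

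The same conclusion about $Z(A)$ and $A$ holds for separable algebras in $K(n)$-local and $T(n)$-local spectra at every prime, in genuine $G$-spectra for $G$ finite, in modules over commutative algebras in these, and in quasi-coherent sheaves on any spectral Deligne--Mumford stack, connective or not.
\end{thmx}

\begin{thmx}[Theorem \ref{thm:counter}]\label{D}
For every field $k$ there is a $k$-linear stable symmetric monoidal $\infty$-category, rigidly compactly generated, which contains
\begin{enumerate}
\item a dualizable central separable algebra that is not Azumaya, and
\item a dualizable separable algebra whose center is not separable.
\end{enumerate}
\end{thmx}

\subsection{Outline}
Section \ref{sec:gen} contains preliminaries. In Section \ref{sec:ho} we prove Theorem \ref{A}. The lift is the telescope of an endomorphism of a much larger algebra, given by generators and relations. Theorem \ref{B} is deduced in Section \ref{sec:comm}. Section \ref{sec:AG} proves Theorem \ref{C}, and Section \ref{sec:ex} constructs the examples of Theorem \ref{D}.

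\subsection{Conventions}
We use the language of \cite{HA}.
\begin{enumerate}
\item ``Algebra'' means $\E_1$-algebra, and $\mu,\eta$ denote multiplication and unit. Homotopy algebras and homotopy modules are algebras and modules in homotopy categories. We write $hA$ for the homotopy algebra underlying $A$.
\item An equation between morphisms of an $\infty$-category is meant in its homotopy category.
\item A $\C$-module is an $\infty$-category left-tensored over $\C$.
\item Theorems \ref{A} and \ref{B} are unaffected by replacing $\C$ and $\M$ with their presheaf $\infty$-categories under Day convolution \cite[\S4.8.1]{HA}, in a larger universe if necessary. Indeed, the Yoneda embeddings are fully faithful and compatible with tensor products. So in Sections \ref{sec:gen}--\ref{sec:comm} we assume that $\C$ and all $\C$-modules are presentable, with tensor products preserving colimits in each variable.
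\end{enumerate}

\setcounter{secnumdepth}{2}
\section{Generalities}\label{sec:gen}
In this section and the next, $\C$ is a monoidal $\infty$-category with unit $\one$.

A homotopy algebra $A$ is separable if and only if it has a \emph{separability element}, that is, a map $e:\one\to A\otimes A$ with
\[\mu e=\eta,\qquad(\mu\otimes A)(A\otimes e)=(A\otimes\mu)(e\otimes A).\]
We always fix one.

\begin{obs}\label{obs:section}
Let $\rho:A\otimes M\to M$ be a homotopy module over a separable homotopy algebra, and put $\sigma=(A\otimes\rho)(e\otimes M):M\to A\otimes M$. The two equations above give
\[\rho\sigma=\id_M,\qquad(\mu\otimes M)(A\otimes\sigma)=\sigma\rho.\]
Thus $\sigma$ is an $A$-linear section of $\rho$ in the homotopy category.\pend
\end{obs}

For an endomorphism $s:F\to F$, let $\Tel(s)$ be the colimit of $F\xrightarrow sF\xrightarrow s\cdots$, and let $\pi:F\to\Tel(s)$ be the map from the first term. The poset $\mathbb N$ is free on its consecutive arrows, so a cocone on a sequence, or a map of sequences, is specified by one map and one homotopy at each step.

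Telescopes are the standard way to split idempotents in stable settings \cite{BN}, and are used to that end in \cite[\S2.1]{Ram}. In general a homotopy idempotent need not split, but the following is always true.

\begin{lm}\label{lm:tel}
Let $\Phi:\N\to\N_0$ preserve sequential colimits, and let $s:F\to F$ be a map in $\N$. Suppose that $\Phi(s)=\sigma\rho$ for maps $\sigma:M\to\Phi F$ and $\rho:\Phi F\to M$ with $\rho\sigma=\id_M$. Then $j=\Phi(\pi)\sigma:M\to\Phi\Tel(s)$ is an equivalence, and $\Phi(\pi)=j\rho$.
\end{lm}
\begin{proof}
Consider $M\xrightarrow\sigma\Phi F\xrightarrow\rho M\xrightarrow\sigma\Phi F\to\cdots$. The copies of $\Phi F$ form a cofinal subsequence with colimit $\Phi\Tel(s)$. The copies of $M$ form a cofinal subsequence whose transition maps are homotopic to the identity. So each copy of $M$ maps to the colimit by $j$, which is an equivalence, and $\Phi(\pi)$ factors through the second copy.
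\end{proof}

\begin{rec}\label{rec:end}
An object $M$ of a $\C$-module $\M$ has an endomorphism algebra $E\in\Alg(\C)$, with $\map_\C(X,E)\simeq\map_\M(X\otimes M,M)$. For $B\in\Alg(\C)$, the space $\map_{\Alg(\C)}(B,E)$ is the fiber of $\LMod_B(\M)^\simeq\to\M^\simeq$ over $M$ \cite[\S4.7.1]{HA}. Compatibly with this, for a homotopy algebra $B$, homotopy algebra maps $B\to hE$ correspond to homotopy $B$-module structures on $M$. For $\M=\RMod_R(\C)$ and $M=R$ one has $E=R$.\pend
\end{rec}

\section{Separable algebras and homotopy categories}\label{sec:ho}
\subsection{Modules and morphisms}
We begin with an algebra that is already coherent. The statements of this subsection are those of \cite[\S2.1]{Ram}, with Lemma \ref{lm:tel} taking over the role of additivity.

\begin{prop}\label{prop:modules}
Let $A\in\Alg(\C)$ be such that $hA$ is separable, and let $\M$ be a $\C$-module.
\begin{enumerate}
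\item For $M\in\LMod_A(\M)$, the map $\sigma$ of Observation \ref{obs:section} lifts to a section of the action map $\rho:A\otimes M\to M$ in $\LMod_A(\M)$.
\item The functor $\ho(\LMod_A(\M))\to\LMod_{hA}(\ho(\M))$ is an equivalence.
\item $A$ is separable.
\end{enumerate}
\end{prop}
\begin{proof}
Let $(M,\rho)$ be a homotopy module. Let $s$ be the endomorphism of the free module $A\otimes M\in\LMod_A(\M)$ adjoint to $\sigma$. Its underlying map is $\sigma\rho$, by Observation \ref{obs:section}. Form $T=\Tel(s)$ in $\LMod_A(\M)$. The forgetful functor preserves colimits, so by Lemma \ref{lm:tel} the map $j=\pi\sigma:M\to T$ is an equivalence in $\M$. It is $hA$-linear because $\pi$ and $\sigma$ are. Hence the functor in (2) is essentially surjective.

The module maps $s^2$ and $s$ are adjoint to $s\sigma=\sigma$ and $\sigma$, so they are homotopic in $\LMod_A(\M)$. We therefore get a module map $i:T\to A\otimes M$ with $i\pi=s$. On underlying objects, $ij=s\sigma=\sigma$.

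Now let $M$ be a coherent module. Then $\rho i$ is a module map with $\rho ij=\id$ in $\M$, so it is an equivalence, and $i(\rho i)^{-1}$ is the section required in (1).

The functor in (2) is bijective on morphisms out of a free module, by adjunction. By (1), every module is a retract of a free one, so the functor is fully faithful.

For (3), apply (1) to $\M=\RMod_A(\C)$ and $M=A$. Here $\LMod_A(\M)$ is the $\infty$-category of $A$-bimodules \cite[Theorem 4.3.2.7]{HA}, and $\rho$ is the multiplication.
\end{proof}

\begin{prop}\label{prop:maps}
Let $A,R\in\Alg(\C)$ with $A$ separable. Then the map $\pi_0\map_{\Alg(\C)}(A,R)\to\hom_{\Alg(\ho(\C))}(hA,hR)$ is bijective.
\end{prop}
\begin{proof}
Put $\M=\RMod_R(\C)$. By Recollection \ref{rec:end}, the source is the set of pairs consisting of a module $N\in\LMod_A(\M)$ and an isomorphism $N\cong R$ in $\ho(\M)$, up to isomorphisms in $\ho(\LMod_A(\M))$ compatible with the latter. By Proposition \ref{prop:modules}(2), this is the set of $hA$-module structures on $R\in\ho(\M)$, which is the target.
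\end{proof}

\subsection{Constructing the lift}
From now on $A$ is only a separable \emph{homotopy} algebra. The main point is that a homotopy $A$-module structure lifts along a conservative functor as soon as its action map does.

\begin{lm}\label{lm:glue}
Let $\Phi:\N\to\N_0$ be a conservative, colimit-preserving map of $\C$-modules. Let $N\in\N$, and let $\rho_0:A\otimes\Phi N\to\Phi N$ be a homotopy module structure. If $\rho_0=\Phi(\rho_1)$ for some map $\rho_1:A\otimes N\to N$, then $\rho_0=\Phi(\lambda)$ for some homotopy module structure $\lambda$ on $N$.
\end{lm}
\begin{proof}
Put
\[\sigma=(A\otimes\rho_1)(e\otimes N):N\to A\otimes N,\qquad s=(\mu\otimes N)(A\otimes\sigma):A\otimes N\to A\otimes N.\]
By Observation \ref{obs:section}, we have $\Phi(s)=\Phi(\sigma)\rho_0$ and $\rho_0\Phi(\sigma)=\id$. Let $T=\Tel(s)$. By Lemma \ref{lm:tel} and conservativity, $\pi\sigma:N\to T$ is an equivalence. Use it to identify $T$ with $N$. Then $\pi$ becomes a map $A\otimes N\to N$ with
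\[\pi\sigma=\id_N,\qquad\Phi(\pi)=\rho_0.\]
Associativity of $A$ gives $(\mu\otimes N)(A\otimes s)=s(\mu\otimes N)$. So $\mu\otimes N$ extends to a map from the sequence defining $\Tel(A\otimes s)\simeq A\otimes T$ to the sequence defining $T$. On colimits we get $\lambda:A\otimes N\to N$ with
\begin{equation}\label{eq:lambda}
\lambda(A\otimes\pi)=\pi(\mu\otimes N).
\end{equation}
The map $\pi$ is a split epimorphism, so the module axioms for $\lambda$ can be checked after precomposing with $\pi$ and with $A\otimes A\otimes\pi$. By \eqref{eq:lambda}, they then become the module axioms for $\mu\otimes N$. Finally, applying $\Phi$ to \eqref{eq:lambda} gives
\[\Phi(\lambda)(A\otimes\rho_0)=\rho_0(\mu\otimes\Phi N)=\rho_0(A\otimes\rho_0).\]
As $A\otimes\rho_0$ is a split epimorphism, $\Phi(\lambda)=\rho_0$.
\end{proof}

\begin{cons}\label{cons:U}
Let $\mathrm{Fr}:\C\to\Alg(\C)$ be the free algebra functor and $\iota:A\to\mathrm{Fr}(A)$ the canonical map. Let $U$ be the coequalizer in $\Alg(\C)$ of the two maps
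\[\mathrm{Fr}\bigl(\one\sqcup(A\otimes A)\bigr)\rightrightarrows\mathrm{Fr}(A)\]
adjoint to $(\iota\eta,\ \iota\mu)$ and $(\eta,\ \mu(\iota\otimes\iota))$. The induced map $x:A\to U$ is a homotopy algebra map. For any $E\in\Alg(\C)$, every homotopy algebra map $A\to hE$ is of the form $gx$ for some, possibly non-unique, algebra map $g:U\to E$.\pend
\end{cons}

As in Freyd's proof of the adjoint functor theorem, we cut this weakly initial object down by means of an endomorphism.

\begin{prop}\label{prop:t}
There are an algebra map $t:U\to U$ and a map $r:U\to A$ in $\C$ such that $rx=\id_A$ and $xr=t$ in $\ho(\C)$.
\end{prop}
\begin{proof}
Consider the $\C$-module
\[\N=\Fun(\Delta^1,\C)\times_\C\RMod_U(\C),\]
whose objects are triples $(X,Y,X\to Y)$ with $X\in\C$, $Y$ a right $U$-module, and $X\to Y$ a map in $\C$. The projection $\Phi:\N\to\C\times\RMod_U(\C)$ is a conservative, colimit-preserving map of $\C$-modules.

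Let $N=(A,U,x)$. The object $\Phi N=(A,U)$ is a homotopy $A$-module, via $\mu$ on the first factor and left multiplication through $x$ on the second. A choice of homotopy $x\mu\simeq\mu(x\otimes x)$ lifts this action map to a map $A\otimes N\to N$. By Lemma \ref{lm:glue}, the homotopy module structure lifts to $N$.

By Recollection \ref{rec:end}, we obtain a homotopy algebra map from $A$ to the endomorphism algebra of $N$. By Construction \ref{cons:U}, it extends to an algebra map out of $U$. Hence $N$ is a \emph{coherent} left $U$-module in $\N$, and restriction along $x$ recovers its homotopy $A$-module structure.

Projecting to $\RMod_U(\C)$ gives a coherent left $U$-action on the right module $U$, which is classified by an algebra map $t:U\to U$. Projecting to $\C$ gives an action $\alpha:U\otimes A\to A$ with $\alpha(x\otimes A)=\mu$. Since the action on $N$ is a morphism of $\N$, we have
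\[x\alpha=\mu(t\otimes x):U\otimes A\to U.\]
Put $r=\alpha(U\otimes\eta)$. Then $rx=\mu(A\otimes\eta)=\id_A$ and $xr=\mu(t\otimes x\eta)=t$.
\end{proof}

\begin{thm}\label{thm:lift}
The moduli space of lifts of $A$ to $\Alg(\C)$ is non-empty and simply connected.
\end{thm}
\begin{proof}
Let $\tilde A=\Tel(t)$, formed in $\Alg(\C)$. The forgetful functor $\Alg(\C)\to\C$ preserves sequential colimits \cite[Proposition 3.2.3.1]{HA}. By Proposition \ref{prop:t} and Lemma \ref{lm:tel}, the map $\pi x:A\to\tilde A$ is an equivalence. It is a composite of homotopy algebra maps, so $\tilde A$ is a lift.

The rest is as in \cite[\S2.2]{Ram}. All lifts are separable, by Proposition \ref{prop:modules}, and $\Alg(\C)\to\Alg(\ho(\C))$ is conservative. So Proposition \ref{prop:maps} shows that, on the components of separable algebras, $\Alg(\C)^\simeq\to\Alg(\ho(\C))^\simeq$ is injective on $\pi_0$ and bijective on $\pi_1$. The target is $1$-truncated, so the fiber is simply connected.
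\end{proof}

This completes the proof of Theorem \ref{A}.

\section{The commutative case}\label{sec:comm}
Let $\C$ be $\E_k$-monoidal with $2\le k\le\infty$, and let $c$ denote the braiding. A homotopy algebra is commutative if $\mu c=\mu$.

\begin{prop}\label{prop:discrete}
Let $A,R\in\Alg(\C)$, with $A$ separable and $hR$ commutative. Then $\map_{\Alg(\C)}(A,R)\to\hom_{\Alg(\ho(\C))}(hA,hR)$ is an equivalence.
\end{prop}
\begin{proof}
By Proposition \ref{prop:maps}, we only need the loop space at any $f:A\to R$ to be contractible. Put $\M=\RMod_R(\C)$ and view $R$ in $\LMod_A(\M)$ through $f$. By Recollection \ref{rec:end}, it suffices to show that the forgetful map
\[\map_{\LMod_A(\M)}(R,R)\to\map_\M(R,R)\simeq\map_{\LMod_A(\M)}(A\otimes R,R)\]
is an equivalence. This map is $\rho^*$, where $\rho:A\otimes R\to R$ is the action. Let $\sigma$ be the section of $\rho$ given by Proposition \ref{prop:modules}(1), so that $\sigma^*\rho^*\simeq\id$.

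The bimodule $A\otimes R$ is free on $\one$, and $\sigma\rho$ is adjoint to $(A\otimes f)e$. So $\rho^*\sigma^*$ is the self-map of the space $\map_\C(\one,R)$ given by
\[r\longmapsto\mu^{(3)}\circ(f\otimes r\otimes f)\circ e,\]
where $\mu^{(3)}$ is the triple product. By naturality of the braiding, this self-map is homotopic to postcomposition with
\[R\xrightarrow{(f\otimes f)e\,\otimes R}R^{\otimes3}\xrightarrow{R\otimes c}R^{\otimes3}\xrightarrow{\mu^{(3)}}R.\]
Since $\mu c=\mu$ and $\mu(f\otimes f)e=\eta$, this composite is $\id_R$. Hence $\rho^*\sigma^*\simeq\id$.
\end{proof}

Write $(-)^{\mathrm{cs}}$ for the full subcategory of algebras whose underlying homotopy algebra is commutative and separable. The passage to higher commutativity now follows the strategy of \cite[\S3]{Ram}.

\begin{thm}\label{thm:comm}
For $1\le d\le k$, the functor $\Alg_{\E_d}(\C)^{\mathrm{cs}}\to\Alg(\ho(\C))^{\mathrm{cs}}$ is an equivalence.
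\end{thm}
\begin{proof}
For $d=1$, combine Theorem \ref{thm:lift} and Proposition \ref{prop:discrete}.

Let $d\ge2$. By Dunn additivity \cite[Theorem 5.1.2.2]{HA}, $\Alg(\C)$ is $\E_{k-1}$-monoidal and $\Alg_{\E_d}(\C)\simeq\Alg_{\E_{d-1}}(\Alg(\C))$, naturally in $\C$. A tensor product $A\otimes B$ of separable algebras is separable. Indeed, $(A\otimes c_{B,A}^{-1}\otimes B)(e_A\otimes e_B)$ is a separability element, and Proposition \ref{prop:modules}(3) applies. So by Proposition \ref{prop:discrete}, the functor $\Alg(\C)\to\Alg(\ho(\C))$ is an equivalence on the spaces $\map(A_1\otimes\dots\otimes A_n,R)$, for all $n\geq0$ and all $A_i,R\in\Alg(\C)^{\mathrm{cs}}$.

Together with the case $d=1$, this says that the functor induces an equivalence, over $\E_{k-1}$, between the full suboperads spanned by $\Alg(\C)^{\mathrm{cs}}$ and $\Alg(\ho(\C))^{\mathrm{cs}}$. Taking $\E_{d-1}$-algebras gives $\Alg_{\E_d}(\C)^{\mathrm{cs}}\simeq\Alg_{\E_d}(\ho(\C))^{\mathrm{cs}}$. In a $1$-category, $\E_d$-algebras with $d\ge2$ are just commutative algebras, so we are done.
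\end{proof}

\section{Auslander--Goldman theory}\label{sec:AG}
In this section $\C$ is additive and presentably symmetric monoidal. We write $\pi_0X$ for $\hom_{\ho(\C)}(\one,X)$. We compute in $\ho(\C)$ using elements: an expression in which each variable occurs exactly once denotes a morphism. Thus we write $e=e'\otimes e''$, and the defining equations of $e$ read
\[e'e''=1,\qquad ae'\otimes e''=e'\otimes e''a.\]

Let $A$ be separable. By \cite[\S1.2]{Ram}, its center $Z=Z(A)$ is the retract of $A$ cut out by the $Z$-linear idempotent
\[p(a)=e'ae'',\]
and it is preserved by all symmetric monoidal functors, including $\C\to\ho(\C)$.

Suppose that $Z$ is separable. It is then canonically a commutative algebra, and $\ho(\Mod_Z(\C))\simeq\Mod_{hZ}(\ho(\C))$ as symmetric monoidal categories \cite[\S2.1]{Ram}. In the latter category $hA$ is an algebra, with the image of $e$ as a separability element. By Theorem \ref{A}, $A$ therefore refines to a $Z$-algebra, uniquely up to equivalence.

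\begin{defn}
A separable algebra $A$ has the \emph{Auslander--Goldman property} if $Z$ is separable and $A$ is an Azumaya algebra in $\Mod_Z(\C)$.\pend
\end{defn}

Here Azumaya means that the $\infty$-category of $A$-modules is invertible over $\Mod_Z(\C)$. This holds if and only if $A$ is dualizable over $Z$, the functor $A\otimes_Z-$ is conservative, and $A\otimes_ZA\op\to\End_Z(A)$ is an equivalence \cite[Corollary 2.2.3]{HL}, \cite[\S6.1]{Ram}. Conservativity is automatic for us, since $Z$ is a $Z$-linear retract of $A$. The other two conditions can be checked in the homotopy category.

\subsection{Permutation identities}
\begin{defn}
An object $P$ \emph{satisfies a permutation identity} if, for some $n$, there are scalars $c_\tau\in\pi_0\one$, $\tau\in\Sigma_n$, such that $c_{\id}=1$ and $\sum_\tau c_\tau\tau$ acts as zero on $P^{\otimes n}$ in $\ho(\C)$.\pend
\end{defn}

This property is preserved by additive symmetric monoidal functors. To produce such identities we use Young symmetrizers. For a partition $\lambda$ of $n$, let $y_\lambda\in\Z[\Sigma_n]$ be a Young symmetrizer and $h_\lambda$ the product of the hook lengths. We need two classical facts.
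\begin{itemize}
\item The coefficient of the identity in $y_\lambda$ is $1$, and $y_\lambda^2=h_\lambda y_\lambda$ \cite[Lecture 4]{FuH}.
\item If $V$ is a rational super vector space of dimension $(a|b)$ and $\lambda_{a+1}\ge b+1$, then $y_\lambda$ acts as zero on $V^{\otimes n}$ \cite{BR}, \cite[Corollaire 1.9]{De1}.
\end{itemize}

Call $P$ \emph{Schur-bounded} if there is an $N$ such that $y_\lambda$ acts nilpotently on $P^{\otimes|\lambda|}$ for every $\lambda$ containing the $N\times N$ square. The next lemma is an integral version of the fact that Schur-finiteness passes to cofibers \cite{Maz}, \cite[Theorem 3.7]{Hys}, and has the same proof.

\begin{lm}\label{lm:bounded}
If $\C$ is stable, every object of the thick subcategory generated by $\one$ is Schur-bounded.
\end{lm}
\begin{proof}
The property passes to retracts, so we may assume that $P$ has a finite filtration with total associated graded $W=\bigoplus_{i=1}^N\Sigma^{d_i}\one$. The group $\Sigma_n$ acts on $W^{\otimes n}$ by the same signed permutation matrices as on $V^{\otimes n}$, where $V$ is the free graded abelian group on generators of degrees $d_i$. This group is torsion-free, so $y_\lambda$ kills $W^{\otimes n}$ whenever $\lambda$ contains the $(N+1)\times(N+1)$ square.

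Now $P^{\otimes n}$ carries a finite $\Sigma_n$-equivariant filtration with total associated graded $W^{\otimes n}$. So $y_\lambda$ is an endomorphism of a finitely filtered object which is null on each graded piece. Such an endomorphism is nilpotent, by induction: if an endomorphism of a cofiber sequence is null on both ends, then its square is null on the middle term.
\end{proof}

The partitions in the next proof are of the kind used in J.~H.~Smith's construction of finite complexes, cf.\ \cite{HS}.

\begin{lm}\label{lm:identity}
A Schur-bounded object $P$ satisfies a permutation identity, with integer coefficients.
\end{lm}
\begin{proof}
Let $\mathfrak c\subset\Z$ be the set of identity coefficients of elements of $\Z[\Sigma_n]$ which kill $P^{\otimes n}$, for varying $n$. An element that kills $P^{\otimes n}$ also kills all higher tensor powers, so $\mathfrak c$ is an ideal. Since $y_\lambda^m=h_\lambda^{m-1}y_\lambda$, it contains a power of $h_\lambda$ whenever $\lambda$ contains a large enough square.

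Fix a prime $\ell$ and take $\lambda=(r(\ell-1),(r-1)(\ell-1),\dots,\ell-1)$, which contains any given square for $r$ large. Its first column hook lengths form the set $S=\{\ell-1,2\ell-1,\dots,r\ell-1\}$. The hook lengths of $\lambda$ are the differences $\beta-\beta'$ with $\beta\in S$, $0\le\beta'<\beta$ and $\beta'\notin S$. None of these is divisible by $\ell$. Thus $\mathfrak c\not\subset(\ell)$ for every prime $\ell$, and $\mathfrak c=\Z$.
\end{proof}

\subsection{A criterion for the Auslander--Goldman property}
Fix a separable algebra $A$ with center $Z$. Let $B=A\otimes A\op$, and view $e$ as an element of $\pi_0B$. Let $I\subset\pi_0B$ consist of the elements of the form $xey$. By this we mean the maps $\one\to B$ that factor through $B\otimes B\to B$, $x\otimes y\mapsto xey$. The map $Z\otimes Z\to B$ is a split monomorphism, and we set
\[J=\{\mu(\epsilon)\mid\epsilon\in I\cap\pi_0(Z\otimes Z)\}\subset\pi_0Z.\]
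Since $I$ is a two-sided ideal of $\pi_0B$, the set $J$ is an ideal of $\pi_0Z$.

\begin{lm}\label{lm:J}
If $1\in J$, then $A$ has the Auslander--Goldman property.
\end{lm}
\begin{proof}
Choose $\epsilon=xey\in\pi_0(Z\otimes Z)$ with $\mu(\epsilon)=1$. The morphism $Z\to B$, $z\mapsto z\otimes1-1\otimes z$, is central in $B$ and annihilates $e$ on the left. It therefore annihilates $\epsilon$. So $\epsilon$ is a separability element for $Z$, and $Z$ is separable by Proposition \ref{prop:modules}.

The algebra map $B\to A\otimes_ZA\op$ sends $\epsilon$ to $1$. Replacing $\C$ with $\Mod_Z(\C)$, which does not change $p$, we may thus assume that $Z=\one$ and $1=xey$.

What remains is the usual Morita argument. We have $be=(\mu(b)\otimes1)e$ for $b$ in $B$. So $e$ is idempotent, and $\mu$ identifies the retract $Be$ of $B$ with the left $B$-module $A$. Under this identification $e$ acts by $p$, so that $eBe\cong Z=\one$ via the unit of $eBe$. Define
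\[eB\otimes Be\to eBe\cong\one,\quad v\otimes u\mapsto vu,\qquad\text{and}\qquad xe\otimes ey:\one\to Be\otimes eB.\]
The triangle identities read $xeyu=u$ and $vxey=v$, and they hold. So $A\cong Be$ is dualizable with dual $eB$.

The canonical map $B\to\End(A)\cong Be\otimes eB$ is $b\mapsto bxe\otimes ey$. Multiplication is an inverse to it. Indeed $bxey=b$, and, as $vxe\in eBe$ is a scalar, $u(vxe)\otimes ey=u\otimes vxey=u\otimes v$.
\end{proof}

We now construct elements of $J$. Let $e_1,\dots,e_n$ be copies of $e$. For $\tau\in\Sigma_n$, put
\[z_\tau=\prod_{i=1}^np\bigl(e'_i\,e''_{\tau(i)}\bigr)\in\pi_0Z.\]
These elements play the role that products of traces play in the trace identities of Procesi and Razmyslov \cite{Pro,Raz}.

\begin{lm}\label{lm:z}
We have $z_{\id}=1$, and $z_\tau\in J$ for $\tau\ne\id$.
\end{lm}
\begin{proof}
The first claim follows from $e'e''=1$ and $p(1)=1$. For the second, choose $l$ with $m=\tau(l)\ne l$, and put
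\[\epsilon_\tau=\Bigl(\prod_{i\ne l}p\bigl(e'_ie''_{\tau(i)}\bigr)\Bigr)\otimes p\bigl(e'_le''_m\bigr)\in\pi_0(Z\otimes Z).\]
Then $\mu(\epsilon_\tau)=z_\tau$. Since $m\ne l$, the term $e'_m$ occurs in the first tensor factor, while $e''_m$ occurs in the second. Expand each $p$ using a further copy of $e$. The image of $\epsilon_\tau$ in $B$ takes the form
\[ae'_mc\otimes de''_mb=(a\otimes b)\,e\,(c\otimes d),\]
where $a\otimes b\otimes c\otimes d:\one\to A^{\otimes4}$ is built from the copies of $e$ other than $e_m$. So $\epsilon_\tau\in I$.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $A\in\Alg(\C)$ be separable. Suppose given an object $F$ with $F\otimes-$ conservative, and a map $\iota:P\to A$ such that
\begin{enumerate}
\item $P$ satisfies a permutation identity, and
\item $F\otimes e:F\to F\otimes A\otimes A$ factors through $F\otimes\iota\otimes A$.
\end{enumerate}
Then $A$ has the Auslander--Goldman property.
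\end{thm}
\begin{proof}
Let $\sum c_\tau\tau$ kill $P^{\otimes n}$, with $c_{\id}=1$. Consider
\[e^{(n)}=(e'_1\otimes\dots\otimes e'_n)\otimes(e''_1\otimes\dots\otimes e''_n):\one\to A^{\otimes n}\otimes A^{\otimes n}\]
and the map $\Psi:A^{\otimes n}\otimes A^{\otimes n}\to Z$ sending $(a_i)\otimes(b_i)$ to $\prod_ip(a_ib_i)$. Letting $\tau$ move the $i$th factor to position $\tau(i)$, we have $z_\tau=\Psi(\tau\otimes\id)e^{(n)}$.

By (2), $F^{\otimes n}\otimes e^{(n)}$ factors through $F^{\otimes n}\otimes\iota^{\otimes n}\otimes A^{\otimes n}$. Hence $u=\sum_\tau c_\tau z_\tau$ satisfies $F^{\otimes n}\otimes u=0$. Multiplication by $1-u$ on $Z$ thus becomes the identity after applying the conservative functor $F^{\otimes n}\otimes-$, so $1-u$ is a unit of $\pi_0Z$. By Lemma \ref{lm:z},
\[1-u=-\sum_{\tau\ne\id}c_\tau z_\tau\in J.\]
So $1\in J$, and Lemma \ref{lm:J} applies.
\end{proof}

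\begin{ex}
Take $F=\one$ and $P=A$. If $\pi_0\one$ is an algebra over a field $k$, then $A$ satisfies a permutation identity as soon as $k[\Sigma_n]\to\pi_0\End(A^{\otimes n})$ has a kernel for some $n$: translate and rescale a nonzero element of the kernel. So the Auslander--Goldman property holds whenever $\dim_k\pi_0\End(A^{\otimes n})<n!$ for a single $n$.\pend
\end{ex}

\begin{cor}\label{cor:compact}
Suppose that $\C$ has a compact object $F$ with $F\otimes-$ conservative, and that every object of $\C$ is a filtered colimit of objects satisfying permutation identities. Then every separable algebra in $\C$ has the Auslander--Goldman property.
\end{cor}
\begin{proof}
Write $A$ as such a colimit of objects $P_i$. By compactness, $F\otimes e$ factors through some $F\otimes P_i\otimes A$.
\end{proof}

\subsection{Ring spectra}
\begin{thm}\label{thm:AG}
Every separable algebra in $\C$ has the Auslander--Goldman property in each of the following cases.
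\begin{enumerate}
\item $\C=\Mod_R(\Sp)$, for any commutative ring spectrum $R$.
\item $\C=\Mod_R(L\Sp)$, where $L$ is $K(n)$- or $T(n)$-localization at any prime, $n\geq1$, and $R\in\CAlg(L\Sp)$.
\item $\C=\Mod_R(\Sp_G)$, where $G$ is a finite group and $R\in\CAlg(\Sp_G)$.
\item $\C$ is a limit, in $\CAlg(\mathbf{Pr}^{\mathrm L})$, of $\infty$-categories of the above forms. This includes quasi-coherent sheaves on any spectral Deligne--Mumford stack.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Every module is a filtered colimit of perfect modules. These satisfy permutation identities, by Lemmas \ref{lm:bounded} and \ref{lm:identity}. Apply Corollary \ref{cor:compact} with $F=R$.

(2) Here $\C$ is a symmetric monoidal localization of $\Mod_R(\Sp)$, so every object is a filtered colimit of localizations of perfect modules. Let $V$ be a finite spectrum of type $n$. Then $LV$ is compact in $L\Sp$, and tensoring with it is conservative. Apply Corollary \ref{cor:compact} with $F=R\otimes V$.

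(3) By Corollary \ref{cor:compact} with $F=R$, it suffices to show that a compact module $P$ is Schur-bounded. Each of the finitely many geometric fixed point spectra $\Phi^HP$ is a perfect $\Phi^HR$-module, hence Schur-bounded. So if $\lambda$ contains a large enough square, the telescope of $y_\lambda$ on $P^{\otimes|\lambda|}$ is killed by every $\Phi^H$, and is therefore zero. As $P^{\otimes|\lambda|}$ is compact, $y_\lambda$ is nilpotent on it.

(4) Let $\C=\lim_i\C_i$, and let $A_i$ and $Z_i$ be the images of $A$ and $Z$ in $\C_i$. Then $Z_i=Z(A_i)$ is separable. A homotopy commutative algebra in a limit of additive symmetric monoidal $\infty$-categories is separable if all its projections are \cite[\S\S3 and 6.2]{Ram}. So $Z$ is separable. We have $\Mod_Z(\C)\simeq\lim_i\Mod_{Z_i}(\C_i)$, and dualizability in a limit is detected by the projections \cite[Proposition 4.6.1.11]{HA}. Thus $A$ is dualizable over $Z$, and $A\otimes_ZA\op\to\End_Z(A)$ is an equivalence because all of its projections are.
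\end{proof}

\begin{rmk}
Conversely, an Azumaya algebra over a commutative separable algebra $Z$ is separable provided that its unit has a $Z$-linear retraction \cite[\S\S1.2 and 6.1]{Ram}. In the $\infty$-categories of Theorem \ref{thm:AG}, every separable algebra therefore arises in this way, and by Theorem \ref{A} so does every separable homotopy algebra.\pend
\end{rmk}

\section{Counterexamples}\label{sec:ex}
Our examples are built from a square-zero endomorphism of trace $1$. That such endomorphisms exist in suitable tensor categories goes back to Deligne \cite[\S5.8]{De2}. Similar universal categories were recently used to disprove the nerves of steel conjecture \cite{BHR,Cou}. Fix a field $k$.

\begin{cons}\label{cons:brauer}
Consider the symmetric monoidal $1$-category of oriented $1$-dimensional bordisms in which each component carries a number of dots, added under gluing. Its $k$-linearization has hom-modules that are free over the polynomial ring $k[c_0,c_1,\dots]$, where $c_j$ is the circle with $j$ dots. A basis is given by the dotted matchings.

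Specialize $c_1$ to $1$ and all other $c_j$ to $0$. The matchings having a strand with at least two dots then span a tensor ideal. Let $\mathcal A$ be the additive envelope of the quotient. It is a rigid additive symmetric monoidal $1$-category with $\End(\one)=k$. The positive point $X$ has an endomorphism $f$, the dotted strand, with
\[f^2=0,\qquad\tr(f)=1.\]
Let $\C$ be the $\infty$-category of additive functors $\mathcal A\op\to\Sp$, with Day convolution. It is stable, $k$-linear and rigidly compactly generated. It contains $\mathcal A$ as a full symmetric monoidal subcategory, and $\pi_*\one=k$ is concentrated in degree $0$.\pend
\end{cons}

\begin{cons}\label{cons:A}
Fix $m\ge1$ and put $Y=X^{\otimes m}$. For $1\le a\le m$, let $f_a:Y\to Y$ be $f$ on the $a$th factor. Put $g_a=\prod_{b\ne a}f_b$ and $\omega=\prod_bf_b$. Then
\begin{equation}\label{eq:rel}
g_bf_a=f_ag_b=\delta_{ab}\,\omega,\qquad f_a\omega=\omega f_a=0,\qquad\tr(\omega)=1.
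\end{equation}
Let $Q$ be the category with objects $0,1$ and $m$ arrows $0\to1$, and let $\M=\Fun(Q,\C)$. Write $\hom$ for the $\C$-valued mapping objects of $\M$. Let
\[M=(Y\rightrightarrows Y)\in\M\]
be given by $f_1,\dots,f_m$, and let $A_m=\hom(M,M)\in\Alg(\C)$ be its endomorphism algebra.\pend
\end{cons}

The objects $P_0=(\one\rightrightarrows\one^{\oplus m})$ and $P_1=(0\rightrightarrows\one)$ of $\M$ satisfy $\hom(P_i,N)=N_i$. Together with the maps $\iota_a:P_1\to P_0$ that include the $a$th summand, they form a functor $P:Q\op\to\M$. The $\C$-module $\M$ is freely generated under colimits by $P$. So restriction along $P$ is an equivalence
\begin{equation}\label{eq:free}
\Fun^{\mathrm L}_\C(\M,\M)\simeq\Fun(Q\op,\M),
\end{equation}
where the source consists of the $\C$-linear colimit-preserving endofunctors.

As $Q$ is free on a graph, the functor $G=\hom(M,-):\M\to\C$ is given by
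\[G(N)=\fib\bigl(Y^\vee\otimes N_0\oplus Y^\vee\otimes N_1\to(Y^\vee\otimes N_1)^{\oplus m}\bigr).\]
It is therefore $\C$-linear and preserves colimits, and $A_m=G(M)$ is dualizable.

\begin{prop}\label{prop:split}
The counit $G(-)\otimes M\to\id_\M$ has a section in $\Fun^{\mathrm L}_\C(\M,\M)$.
\end{prop}
\begin{proof}
By \eqref{eq:free}, it suffices to construct a natural transformation $P\to G(P)\otimes M$ whose composite with the counit is an equivalence at $P_0$ and $P_1$.

A map $P_i\to G(P_i)\otimes M$ is a map $\one\to G(P_i)\otimes M_i\simeq G(M_i\otimes P_i)$, that is, a map $\phi_i:M\to M_i\otimes P_i$. Since $Q\op$ is free on a graph, a natural transformation consists of $\phi_0$ and $\phi_1$ together with, for each $a$, a homotopy
\begin{equation}\label{eq:nat}
(f_a\otimes P_0)\,\phi_0\simeq(M_1\otimes\iota_a)\,\phi_1:M\to M_1\otimes P_0.
\end{equation}
All of these objects lie in the full subcategory $\Fun(Q,\mathcal A)$, which is a $1$-category. So we only have equations to check. Define, by their components at $0$ and $1$,
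\begin{align*}
\phi_0&=\bigl(\omega,(g_b)_b\bigr):(Y\rightrightarrows Y)\to(Y\rightrightarrows Y^{\oplus m}),\\
\phi_1&=(0,\omega):(Y\rightrightarrows Y)\to(0\rightrightarrows Y).
\end{align*}
These are morphisms of $\M$ because $g_bf_a=\delta_{ab}\omega$ and $\omega f_a=0$. At the vertex $0$, condition \eqref{eq:nat} reads $f_a\omega=0$. At the vertex $1$, it reads $f_ag_b=\delta_{ab}\omega$. Both hold by \eqref{eq:rel}.

The composite $P_i\to G(P_i)\otimes M\to P_i$ is an element of $\pi_0\hom(P_i,P_i)=\pi_0\one$. Evaluating at the vertex $i$, we see that it is the image of $(\phi_i)_i\in\pi_0(M_i^\vee\otimes M_i)$ under the evaluation pairing. For both values of $i$, this is $\tr(\omega)=1$.
\end{proof}

\begin{thm}\label{thm:counter}
The algebra $A_m$ is dualizable and separable, and
\[Z(A_m)\simeq\one\oplus(\Sigma^{-1}\one)^{\oplus(m^2-1)}.\]
The algebra $A_1$ is central but not Azumaya. For $m\ge2$, the center of $A_m$ is not separable.
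\end{thm}
\begin{proof}
By Proposition \ref{prop:split}, $G$ is conservative. It is also $\C$-linear and preserves colimits, so it induces an equivalence of $\C$-modules $\M\simeq\RMod_{A_m}(\C)$ \cite[Proposition 4.8.5.8]{HA}. This identifies $\Fun^{\mathrm L}_\C(\M,\M)$ with the $\infty$-category of $A_m$-bimodules \cite[Theorem 4.8.4.1]{HA}, and the counit with the multiplication $A_m\otimes A_m\to A_m$. So $A_m$ is separable, by Proposition \ref{prop:split} again.

The center is the endomorphism object of $\id_\M$. By \eqref{eq:free}, it is the fiber of
\[\hom(P_0,P_0)\oplus\hom(P_1,P_1)\to\bigoplus_a\hom(P_1,P_0).\]
This is the map $\one^{\oplus2}\to\one^{\oplus m^2}$ sending $(u,v)$ to $u-v$ times the identity matrix. The formula for $Z(A_m)$ follows, with the unit as the first summand. In particular $A_1$ is central.

Suppose that $A_1$ were Azumaya. Then $\M$ would be an invertible $\C$-module, and every object of $\Fun^{\mathrm L}_\C(\M,\M)$ would be of the form $K\otimes-$ with $K\in\C$. The functor $N\mapsto N_0\otimes P_0$ is nonzero and kills $P_1$. But $K\otimes P_1=0$ forces $K=0$, a contradiction.

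Finally, let $m\ge2$ and $Z=Z(A_m)$. Then $\pi_*(Z\otimes Z)=\pi_*Z\otimes_k\pi_*Z$, whose degree $0$ part is spanned by $1\otimes1$. So $1\otimes1$ is the only possible separability element. It would force $z\otimes1=1\otimes z$ for all $z\in\pi_{-1}Z$, which is false as $\pi_{-1}Z\ne0$.
\end{proof}

\end{document}
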